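\documentclass{amsproc}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem*{terminology}{Terminology}

\theoremstyle{remark}
\newtheorem{warning}[equation]{Warning}

\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ex}{ex}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title{Rigidity of the Steenrod algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the automorphisms of the Steenrod algebra at every prime, without assuming that they respect the coproduct. The identity is the only graded automorphism of the mod $2$ Steenrod algebra, and at odd primes, a graded automorphism can only rescale the Bockstein and the reduced powers. We also show that the Cartan formula defines the only graded coproduct, and that every derivation of positive degree is inner. Finally, we show that every automorphism, graded or not, is a rescaling followed by conjugation by a unit of the completed Steenrod algebra.
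\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Topology hands us the Steenrod operations together with three laws: the Adem relations say how they compose, the Cartan formula says how they act on products, and the instability condition says when they vanish. Only the first law enters into the definition of the Steenrod algebra as a graded ring. In this paper, we show that this ring remembers the other two, and we use this to determine its automorphisms, coproducts, and derivations.

Let $\mathcal{A}$ be the mod $p$ Steenrod algebra, let $R$ be a nonzero commutative $\Fp$-algebra, and let $A = R \otimes \mathcal{A}$. If $p = 2$, then we write $P^i$ for $\Sq^i$, and every mention of the Bockstein $\beta$ and of the parameter $\mu$ is to be omitted. The Adem relations are homogeneous, both in the degree and in the number of Bocksteins. So for all $\lambda,\mu \in R^{\times}$, there is an automorphism $\psi_{\lambda,\mu}$ of $A$ with
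$$\psi_{\lambda,\mu}(P^i) = \lambda^iP^i, \qquad \psi_{\lambda,\mu}(\beta) = \mu\beta.$$
We call it a rescaling. The automorphism problem asks whether there are any other graded automorphisms. For $R = \mathbb{F}_2$, this is the question whether the conjugation $\chi$ is the only graded anti-automorphism of the Steenrod algebra. To the best of our recollection, the question goes back to Z.~Li and is among the problems surveyed by Wood~\cite{wood}. We have not been able to verify this attribution, and we know of no solution in the literature.

For automorphisms of Hopf algebras, the answer is an easy consequence of Milnor's theorem~\cite{milnor}, because such an automorphism acts on the dual Steenrod algebra, which is free as a graded-commutative algebra. An automorphism of algebras has no evident reason to preserve this structure. Nevertheless, the answer is the same.

\begin{theorem}[Graded automorphisms]\label{thm:graded}
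Every automorphism of the graded $R$-algebra $A$ is a rescaling. In particular, the identity is the only graded automorphism of the mod $2$ Steenrod algebra, and $\chi$ is its only graded anti-automorphism.
\end{theorem}

Since $R$ is arbitrary, this identifies the group scheme of graded automorphisms of $\mathcal{A}$ with $\mathbb{G}_m$, if $p = 2$, and with $\mathbb{G}_m \times \mathbb{G}_m$, if $p$ is odd.

By a coproduct on $A$, we mean a coassociative map of graded $R$-algebras $\Delta' \colon A \to A \otimes_R A$ for which the augmentation $\epsilon \colon A \to R$ is a counit. We do not require that it be cocommutative.

\begin{theorem}[Uniqueness of the Cartan formula]\label{thm:coproduct}
The only coproduct on $A$ is the standard coproduct $\Delta$, which is given by
$$\textstyle \Delta(P^i) = \sum_{a+b=i}P^a \otimes P^b, \qquad \Delta(\beta) = \beta \otimes 1 + 1 \otimes \beta.$$
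\end{theorem}

We next let $R = k$ be a field. A derivation of degree $r$ is a $k$-linear map $D \colon A \to A$ of degree $r$ such that $D(ab) = D(a)b + aD(b)$. For every $j \geq 0$, there is a derivation $\kappa_j$ with $\kappa_j(P^i) = P^{i-p^j}$ and $\kappa_j(\beta) = 0$. These are instances of the stripping operations, which go back to Kristensen~\cite{kristensen}. The following result calculates the first Hochschild cohomology of $A$ in every internal degree.

\begin{theorem}[Derivations]\label{thm:derivations}
Let $R = k$ be a field, and let $D$ be a derivation of $A$ of degree $r$.
\begin{enumerate}
\item[{\rm (1)}] If $r > 0$, then there is a unique $u \in A^r$ such that $D(a) = ua - au$ for all $a$.
\item[{\rm (2)}] If $r = 0$, then there are $c,c' \in k$ such that $D(P^i) = ciP^i$ and $D(\beta) = c'\beta$.
\item[{\rm (3)}] If $r < 0$, then $D$ is a scalar multiple of one of the $\kappa_j$.
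\end{enumerate}
\end{theorem}

Finally, we forget the grading as well. Let $\widehat{A} = \prod_{d \geq 0}A^d$ be the completed Steenrod algebra with the product of the discrete topologies.

\begin{theorem}[All automorphisms]\label{thm:ungraded}
Let $R = k$ be a field, and let $\phi$ be either an automorphism of the $k$-algebra $A$ or an automorphism of the topological $k$-algebra $\widehat{A}$. There is a unique rescaling $\psi$ and a unique $u \in \widehat{A}$ with $\epsilon(u) = 1$ such that, for all $a$,
$$\phi(a) = u\,\psi(a)\,u^{-1}.$$
\end{theorem}

In particular, every ring automorphism of the mod $2$ Steenrod algebra becomes inner after completion.

We now explain the proofs. The Steenrod algebra is the union of the finite subalgebras $A_n$ generated by $\beta,P^1,P^p,\dots,P^{p^{n-1}}$. Both $A_n$ and the $A_n$-bimodule
$$B_n = A_n + A_nP^{p^n}A_n$$
are generated by all elements up to a certain degree, so they are defined in terms of the graded ring alone. We show that the bimodule $B_n/A_n$ encodes the functor
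$$M \longmapsto V_n \otimes M,$$
where $V_n$ is a truncation of the submodule of $H^*(BC_p)$ generated by the class of degree one, and where $A_n$ acts on the tensor product by the Cartan formula. Hence this functor, too, depends only on the graded ring. By applying it repeatedly to the trivial module, we recover the tensor powers of $V_n$. These modules are unstable, and they single out $P^i$, up to a scalar, among the operations of its degree. This gives Theorems~\ref{thm:graded} and~\ref{thm:coproduct}. For derivations of positive degree, we use in addition the symmetry of the tensor product. For an ungraded automorphism, we compare the grading with its image under the automorphism by means of the infinitesimal subgroups of $\mathbb{G}_m$.

The description of $B_n/A_n$ is in the spirit of the Hopf module theorem of Larson and Sweedler~\cite{larsonsweedler}, and for $p = 2$, it is closely related to Wall's relations~\cite{wall} among the $\Sq^{2^j}$. The only results that we assume are the standard properties of the Steenrod operations and those of Milnor, which we state in Theorem~\ref{thm:milnor}.

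\begin{terminology}
Degrees are cohomological, $|a|$ is the degree of $a$, modules are graded, and tensor products are over $R$. We set $P^i = 0$ for $i < 0$. Tensor products of algebras and modules carry the Koszul sign. By contrast, no sign appears in our derivations and commutators $[a,b] = ab - ba$, since this is the convention relevant to ungraded automorphisms.
\end{terminology}

\section{The Steenrod algebra and its dual}

We fix notation and collect the facts about unstable modules that we will use.

\subsection{Milnor's theorem}

If $p$ is odd, then $H^*(BC_p;R) = \Lambda(e) \otimes R[x]$ with $\beta e = x$, and we set
$$I = \{-1,0,1,\dots\}, \qquad v_{-1} = e, \qquad v_i = x^{p^i} \quad (i \geq 0).$$
If $p = 2$, then $H^*(BC_2;R) = R[x]$, and we set $I = \{0,1,\dots\}$ and $v_i = x^{2^i}$. In both cases, we write $d_i = |v_i|$ and $I_n = \{i \in I \mid i \leq n\}$. The $v_i$ form a basis of a submodule $V \subset H^*(BC_p;R)$, and we let $V_n$ be the quotient of $V$ by the submodule spanned by the $v_i$ with $i > n$.

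The algebra $A$ is generated by the elements $g_0 = \beta$ and $g_j = P^{p^{j-1}}$ with $j \geq 1$. They satisfy
$$g_jv_{j-1} = v_j, \qquad |g_j| = d_j - d_{j-1}, \qquad |g_{j+1}| \geq 2|g_j|,$$
and $A_n$ is the subalgebra generated by the $g_j$ with $j \leq n$. In the customary notation, $A_n$ is $A(n)$, if $p$ is odd, and $A(n-1)$, if $p = 2$.

Let $A_*$ be the graded dual of $A$ with the product dual to $\Delta$. We define elements $t_{ji} \in A_*$ of degree $d_j - d_i$ by
$$\textstyle av_i = \sum_{j \in I} \langle t_{ji},a \rangle v_j.$$
Up to sign, $\xi_j = t_{j,0}$ and $\tau_j = t_{j,-1}$ are Milnor's generators. They are indexed by
$$\Gamma = \{(j,i) \in I \times I \mid i \leq 0,\ i < j\}.$$
The following is proved in~\cite{milnor}; see also~\cite[Chapter~15]{margolis}.

\begin{theorem}[Milnor]\label{thm:milnor}
\leavevmode
\begin{enumerate}
\item[{\rm (1)}] The algebra $A_*$ is the free graded-commutative $R$-algebra on the $t_{\alpha}$ with $\alpha \in \Gamma$, which for $p = 2$ means the polynomial algebra. Moreover, $t_{ji} = \xi_{j-i}^{p^i}$ for $0 \leq i < j$.
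\item[{\rm (2)}] In the basis of $A$ dual to the basis of monomials, $P^i$ is dual to $\xi_1^i$.
\item[{\rm (3)}] The subalgebra $A_n$ is the annihilator of the ideal generated by the $t_{ji}$ with $j > n$ and $i < j$. In particular, it is a free $R$-module of finite rank.
\end{enumerate}
\end{theorem}

We also use the following instances of Milnor's product formula. If $p$ is odd and $Q = [P^1,\beta]$, then $QP^i$ is dual to $\pm\tau_1\xi_1^i$, and
\begin{equation}\label{eq:odd}
[P^i,\beta] = QP^{i-1}.
\end{equation}
If $p = 2$ and $Q = [P^2,P^1]$, then $QP^i$ is dual to $\xi_1^i\xi_2$, and
\begin{equation}\label{eq:even}
[P^i,P^1] = QP^{i-2}, \qquad P^2P^2 = QP^1.
\end{equation}

\subsection{Instability}

The module $V^{\otimes m}$ is a submodule of $H^*(BC_p^m;R)$. So it is unstable, as is its quotient $V_n^{\otimes m}$, and in both modules,
\begin{equation}\label{eq:unstable}
P^iw = 0 \quad \text{if $|w| < d_0i$.}
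\end{equation}
The excess of a monomial $f = t_{j_1i_1} \cdots t_{j_mi_m}$ in Milnor's generators is
$$\ex(f) = d_{i_1} + \dots + d_{i_m};$$
compare Kraines~\cite{kraines}. By the definition of the product on $A_*$,
\begin{equation}\label{eq:coefficient}
\pm\langle f,a \rangle = \text{the coefficient of $v_{j_1} \otimes \dots \otimes v_{j_m}$ in $a(v_{i_1} \otimes \dots \otimes v_{i_m})$.}
\end{equation}
In particular, $A$ acts faithfully on $\bigoplus_{m \geq 0}V^{\otimes m}$.

\begin{lemma}\label{lem:detect}
Let $0 \leq i < p^n$.
\begin{enumerate}
\item[{\rm (1)}] Let $a \in A$ be homogeneous with $|a| \leq |P^i|$. If $a$ annihilates the elements of degree $< d_0i$ in $V_n^{\otimes m}$ for all $m \geq 0$, then $a \in RP^i$.
\item[{\rm (2)}] Let $c \in A \otimes A$ have degree $|P^i|$. If $c$ annihilates the elements of degree $< d_0i$ in $V_n^{\otimes m} \otimes V_n^{\otimes m'}$ for all $m,m' \geq 0$, then $c$ is a linear combination of the $P^a \otimes P^b$ with $a + b = i$.
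\end{enumerate}
\end{lemma}

\begin{proof}
A monomial of degree at most $|P^i|$ involves only generators $\xi_j$ and $\tau_j$ with $j \leq n$. So~\eqref{eq:coefficient} shows that, in case~(1), $a$ pairs to zero with every monomial $f$ with $\ex(f) < d_0i$, and that, in case~(2), $c$ pairs to zero with every $f \otimes f'$ with $\ex(f) + \ex(f') < d_0i$. It remains to consider nonzero monomials $f$ and $f'$ with $\ex(f) + \ex(f') \geq d_0i$, where $f' = 1$ and $|f| \leq |P^i|$ in case~(1), and where $|f| + |f'| = |P^i|$ in case~(2). We must show that $f = \xi_1^a$ and $f' = \xi_1^b$ with $a + b = i$.

Suppose that $f$ and $f'$ together have $z$ factors $\tau_0$, $s$ factors $\tau_j$ with $j \geq 1$, and $t$ factors $\xi_j$. Each of the last $s + t$ factors has degree at least $|P^1|$, with equality only for $\xi_1$. So the claim follows, if $s + t \geq i$. This inequality holds for $p = 2$, where the total excess is $t$. If it fails for $p$ odd, then
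$$2i \leq z + s + 2t \leq z - s + 2i - 2.$$
Since $\tau_0^2 = 0$, this forces $z = 2$, $s = 0$, and $f' \neq 1$. So we are in case~(2), and $|P^i| = |f| + |f'|$ is congruent to $2$ modulo $2p-2$, which is false.
\end{proof}

The next lemma is a form of the well-known fact that the cohomology of an elementary abelian group contains no nonzero suspension; see~\cite{schwartz}.

\begin{lemma}\label{lem:reduced}
Let $R = k$ be a field. A linear map $h \colon V^{\otimes m} \to V^{\otimes m}$ of positive degree such that $ha = ah$ for all $a \in A$ is zero. In particular, the centers of $A$ and $\widehat{A}$ are equal to $k$.
\end{lemma}

\begin{proof}
Suppose that the image $N$ of $h$ is nonzero. It is a submodule of $H^*(BC_p^m;k)$, and we claim that it contains a nonzero homogeneous polynomial $y = y(x_1,\dots,x_m)$. This is clear for $p = 2$. If $p$ is odd, then the Milnor primitives act on $\Lambda(e_1,\dots,e_m) \otimes k[x_1,\dots,x_m]$ as the operators
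$$\textstyle Q_j = \sum_s x_s^{p^j}\,\partial/\partial e_s.$$
They lower the exterior degree, so $N$ contains a nonzero homogeneous element $y$ that is annihilated by $Q_0,\dots,Q_{m-1}$. The Moore determinant $\det(x_s^{p^j})$ is a non-zero-divisor, and therefore, $\partial y/\partial e_s = 0$ for all $s$. This proves the claim.

If $|y| = d_0i$, then $P^iy = y(x_1^p,\dots,x_m^p) \neq 0$. But $y = h(w)$ with $|w| < d_0i$, so $P^iy = h(P^iw) = 0$ by~\eqref{eq:unstable}, which is a contradiction. The last statement follows, since the homogeneous components of a central element are central, and since $A$ acts faithfully on $\bigoplus_m V^{\otimes m}$.
\end{proof}

\section{Recovering the tensor product}

In this section, we show that the functor $V_n \otimes -$ on $A_n$-modules is determined by the graded algebra $A_{n+1}$. We fix $n \geq 1$. Since $A$ is spanned by words in the $g_j$, and since $|g_{j+1}| \geq 2|g_j|$, we have
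\begin{equation}\label{eq:degrees}
A^d \subset A_n \quad \text{for $d < |g_{n+1}|$,} \qquad A^d \subset B_n \quad \text{for $d < 2|g_{n+1}|$,}
\end{equation}
where $B_n = A_n + A_ng_{n+1}A_n \subset A_{n+1}$. It follows that every coproduct maps $A_n$ to $A_n \otimes A_n$, and that every graded automorphism of $A_{n+1}$ preserves $A_n$ and $B_n$.

\subsection{The bimodule}

\begin{construction}\label{con:rho}
Let $\Delta'$ be a coproduct on $A$, and let $\otimes'$ be the tensor product of modules that it defines. If $\Delta'(a) = \sum a' \otimes a''$, then we set
$$\textstyle \rho'_{ji}(a) = \sum (-1)^{|a''|d_i}\langle t_{ji},a' \rangle a''.$$
This element has degree $|a| + d_i - d_j$, and the action on $V \otimes' M$ is given by
$$\textstyle a(v_i \otimes w) = \sum_j v_j \otimes \rho'_{ji}(a)w.$$
So if we view $V \otimes' M$ as the module of column vectors with entries in $M$, then $a$ acts by the matrix $\rho'(a) = (\rho'_{ji}(a))$. Taking $M = A$, we see that
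$$\rho'(ab) = \rho'(a)\rho'(b).$$
The matrix $\rho'(a)$ is lower triangular, and $\rho'_{jj}(a) = a$ for $j \geq 0$. Its restriction $\rho'(a)|_n$ to $I_n \times I_n$ describes the action on $V_n \otimes' M$, and has entries in $A_n$, if $a \in A_n$.

We let $L_n'$ be the free left $A_n$-module of row vectors with basis $(\e_i)_{i \in I_n}$, graded by $|\e_i| = d_{n+1} - d_i$. We make it an $A_n$-bimodule by letting $b \in A_n$ act from the right by the matrix $\rho'(b)|_n$. If $\Delta' = \Delta$, then we omit the primes.
\end{construction}

For the standard coproduct and homogeneous $f \in A_*$, we have
\begin{equation}\label{eq:adjoint}
\langle f,\rho_{ji}(a) \rangle = \pm\langle t_{ji}f,a \rangle
\end{equation}
with a sign that does not depend on $a$. So Theorem~\ref{thm:milnor}~(3) states that
\begin{equation}\label{eq:An}
A_n = \{a \in A \mid \rho_{ji}(a) = 0 \text{ for all $j > n$ and $i < j$}\}.
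\end{equation}

\begin{proposition}\label{prop:bimodule}
For every coproduct $\Delta'$, the map
$$\textstyle \partial'(a) = \sum_{i \in I_n}\rho'_{n+1,i}(a)\,\e_i$$
induces an isomorphism of graded $A_n$-bimodules $B_n/A_n \to L_n'$.
\end{proposition}

\begin{proof}
We first view $\partial'$ as a map from $A$ to row vectors with entries in $A$. The multiplicativity of $\rho'$ gives
$$\partial'(ab) = \partial'(a)\,\rho'(b)|_n + a\,\partial'(b).$$
The map $\partial'$ vanishes on $A_n$, because $\Delta'(A_n) \subset A_n \otimes A_n$ and $t_{n+1,i}$ vanishes on $A_n$ for $i \leq n$. Next, the element $\rho'_{ji}(g_j)$ has degree $d_i - d_{j-1}$. So it is zero for $i < j-1$, and for $i = j-1$, only the summand $g_j \otimes 1$ of $\Delta'(g_j)$ contributes to it, which shows that $\rho'_{j,j-1}(g_j) = 1$. Hence,
$$\partial'(g_{n+1}) = \e_n, \qquad \e_j\,\rho'(g_j)|_n = g_j\e_j + \e_{j-1} \quad (j-1,\,j \in I_n).$$
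It follows that $\partial'$ induces a map of graded bimodules $B_n/A_n \to L_n'$. Its image contains $\e_n$, and hence, by descending induction, every $\e_j$. So the map is surjective.

Suppose that $\Delta' = \Delta$. If $a \in B_n$ and $\partial(a) = 0$, then $\rho_{n+1,i}(a) = 0$ for $i \leq n$. Since $a \in A_{n+1}$, we also have $\rho_{ji}(a) = 0$ for $j > n+1$ and $i < j$. So $a \in A_n$ by~\eqref{eq:An}, which proves the proposition in this case. In particular, $B_n/A_n$ is a free $R$-module of the same finite rank as $L_n'$ for any $\Delta'$. A surjection between two such modules is an isomorphism, so the general case follows.
\end{proof}

\subsection{Invariance}

We now use that the source of the isomorphism in Proposition~\ref{prop:bimodule} does not refer to any coproduct.

\begin{corollary}\label{cor:invariance}
Let $M$ be an $A_n$-module.
\begin{enumerate}
\item[{\rm (1)}] If $\phi$ is an automorphism of the graded $R$-algebra $A_{n+1}$, and if $\phi^*$ denotes restriction of scalars along $\phi|_{A_n}$, then the $A_n$-modules $\phi^*(V_n \otimes M)$ and $V_n \otimes \phi^*M$ are isomorphic.
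\item[{\rm (2)}] If $\Delta'$ is a coproduct on $A$, then the $A_n$-modules $V_n \otimes' M$ and $V_n \otimes M$ are isomorphic.
\end{enumerate}
\end{corollary}

\begin{proof}
For~(1), the automorphism $\phi$ induces a degree-preserving bijection $\bar{\phi}$ of $B_n/A_n \cong L_n$, which is $\phi$-semilinear on both sides. Semilinearity on the left means that $\bar{\phi}(y) = \phi(y)T$ for all row vectors $y$, where $\phi$ is applied entrywise, and where $T$ is an invertible matrix with entries $T_{ji} \in A_n$ of degree $d_i - d_j$. Semilinearity on the right then means that
$$\phi(\rho(b)|_n)\,T = T\,\rho(\phi(b))|_n$$
for all $b \in A_n$. So multiplication by $T$ on column vectors with entries in $M$ is an isomorphism $\phi^*(V_n \otimes M) \to V_n \otimes \phi^*M$.

For~(2), the isomorphism of bimodules $\partial' \circ \partial^{-1} \colon L_n \to L_n'$ is given by $y \mapsto yT$ for an invertible matrix $T$ of the same kind, and $\rho(b)|_n\,T = T\,\rho'(b)|_n$ for all $b \in A_n$. So multiplication by $T$ is an isomorphism $V_n \otimes' M \to V_n \otimes M$.
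\end{proof}

The analogue for derivations holds in every degree, and here we pass to the limit over $n$.

\begin{corollary}\label{cor:derivation}
Let $R = k$ be a field, and let $D$ be a derivation of $A$ of degree $r$. There exists an $I \times I$-matrix $T$ with entries $T_{ji} \in A^{r+d_i-d_j}$ such that
\begin{equation}\label{eq:T}
\rho(D(a)) = D(\rho(a)) + T\rho(a) - \rho(a)T
\end{equation}
for all $a \in A$. Here $D$ is applied to matrices entrywise.
\end{corollary}

\begin{proof}
For degree reasons, each column of $T$ and of $\rho(a)$ has only finitely many nonzero entries, so the products are defined. Let $n$ be so large that $r < |g_n|$. By~\eqref{eq:degrees}, we have $D(g_j) \in A_n$ for $j \leq n$, and $D(g_{n+1}) \in B_n$. So $D$ preserves $A_n$ and $B_n$, and it induces a map $\bar{D}$ of degree $r$ on $L_n$ such that
$$\bar{D}(ay) = D(a)y + a\bar{D}(y), \qquad \bar{D}(y\,\rho(a)|_n) = \bar{D}(y)\,\rho(a)|_n + y\,\rho(D(a))|_n$$
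for $a \in A_n$ and $y \in L_n$. The first equation shows that $\bar{D}(y) = D(y) - yT$ for an $I_n \times I_n$-matrix $T$ with entries of the stated degrees. The second equation then becomes the restriction of~\eqref{eq:T} to $I_n \times I_n$ for $a \in A_n$.

We view~\eqref{eq:T} as a system of linear equations over $k$ for the coordinates of the $T_{ji}$, in which each equation involves finitely many unknowns. If $a \in A_n$ and $i,j \in I_n$, then, by~\eqref{eq:An} and triangularity, the $(j,i)$th entry of~\eqref{eq:T} involves only the restrictions of the matrices to $I_n \times I_n$. So we have shown that every finite subsystem has a solution. Therefore, no linear combination of the equations reads $0 = 1$, and the whole system has a solution.
\end{proof}

\section{Graded rigidity}

We now combine Corollary~\ref{cor:invariance} with the instability condition.

\subsection{Automorphisms}

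We prove a statement about the finite subalgebras, which is stronger than Theorem~\ref{thm:graded}.

\begin{theorem}\label{thm:finite}
If $n \geq 2$, then every automorphism $\phi$ of the graded $R$-algebra $A_{n+1}$ agrees with a rescaling on $A_n$.
\end{theorem}

\begin{proof}
Starting from the trivial module $R$, we conclude from Corollary~\ref{cor:invariance}~(1) that $\phi^*(V_n^{\otimes m}) \cong V_n^{\otimes m}$ for all $m \geq 0$. Let $i < p^n$, so that $P^i \in A_n$. By~\eqref{eq:unstable}, the element $\phi(P^i)$ annihilates all elements of degree $< d_0i$ in $V_n^{\otimes m}$. So Lemma~\ref{lem:detect}~(1) shows that $\phi(P^i) = \lambda_iP^i$. The scalar $\lambda_i$ is a unit, because the same argument applies to $\phi^{-1}$.

If $p$ is odd, then $\phi(\beta) = \mu\beta$ for a unit $\mu$, since $\beta$ spans $A^1$. Hence $\phi(Q) = \lambda_1\mu Q$, and~\eqref{eq:odd} gives $\lambda_i = \lambda_1\lambda_{i-1}$. If $p = 2$, then $\phi(Q) = \lambda_1\lambda_2Q$, and~\eqref{eq:even} gives $\lambda_i = \lambda_2\lambda_{i-2}$ and $\lambda_2 = \lambda_1^2$. In both cases, $\lambda_i = \lambda_1^i$.
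\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
A graded automorphism $\phi$ of $A$ preserves every $A_n$ by~\eqref{eq:degrees}. So it agrees on $A_n$ with a rescaling, whose parameters are determined by $\phi(P^1)$ and $\phi(\beta)$, and hence, are independent of $n$. The statement about anti-automorphisms follows by composing with $\chi$.
\end{proof}

\subsection{Coproducts}

\begin{proof}[Proof of Theorem~\ref{thm:coproduct}]
Let $\Delta'$ be a coproduct, fix $i \geq 0$, and choose $n \geq 1$ with $i < p^n$. By Corollary~\ref{cor:invariance}~(2) and induction, the $m$th power of $V_n$ with respect to $\otimes'$ is isomorphic to $V_n^{\otimes m}$ as an $A_n$-module. Since $\Delta'$ is coassociative, it follows that
$$V_n^{\otimes m} \otimes' V_n^{\otimes m'} \cong V_n^{\otimes(m+m')}.$$
So $\Delta'(P^i)$ satisfies the hypothesis of Lemma~\ref{lem:detect}~(2), and therefore,
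$$\textstyle \Delta'(P^i) = \sum_{a+b=i}c_{a,b}\,P^a \otimes P^b$$
with $c_{a,b} \in R$. The counit axiom shows that $c_{a,0} = c_{0,b} = 1$, and that $\beta$ and $P^1$ are primitive for $\Delta'$. It remains to prove that $c_{a,b} = 1$ in general.

Suppose first that $p$ is odd. The commutator $Q$ of two primitive elements is primitive. We apply $\Delta'$ to~\eqref{eq:odd} and compare the terms whose first tensor factor has odd degree. This gives
$$\textstyle \sum c_{a,b}\,QP^{a-1} \otimes P^b = \sum c_{a-1,b}\,QP^{a-1} \otimes P^b,$$
where both sums range over $a + b = i$ with $a \geq 1$. So $c_{a,b} = c_{a-1,b}$, and hence, $c_{a,b} = c_{0,b} = 1$.

Suppose next that $p = 2$. The element $Q = [P^2,P^1]$ is again primitive, since $P^1 \otimes P^1$ commutes with $\Delta'(P^1)$. Applying $\Delta'$ to the first equation in~\eqref{eq:even}, we obtain
\begin{multline*}
\textstyle \sum_{a+b=i}c_{a,b}\,(QP^{a-2} \otimes P^b + P^a \otimes QP^{b-2}) \\
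\textstyle = \sum_{a+b=i-2}c_{a,b}\,(QP^a \otimes P^b + P^a \otimes QP^b).
\end{multline*}
The $P^a$ and the $QP^a$ are distinct elements of the Milnor basis, so $c_{a+2,b} = c_{a,b}$ and $c_{a,b+2} = c_{a,b}$. Thus it suffices to show that $c_{1,1} = 1$. We apply $\Delta'$ to the second equation in~\eqref{eq:even} and compare the components in $A^3 \otimes A^1$. This gives $c_{1,1}\,Q \otimes P^1 = Q \otimes P^1$, which completes the proof.
\end{proof}

\section{Derivations}

From now on, $R = k$ is a field. We show that a derivation is given on each $V^{\otimes m}$ by the commutator with a linear operator, and we then show that, in positive degrees, these operators come from a single element of $A$.

\subsection{The action on tensor powers}

\begin{construction}\label{con:S}
Let $D$ be a derivation of degree $r$ with $\epsilon \circ D = 0$, and let $T$ be any matrix as in Corollary~\ref{cor:derivation}. We define linear maps $S_m \colon V^{\otimes m} \to V^{\otimes m}$ of degree $r$ by $S_0 = 0$ and
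$$\textstyle S_{m+1}(v_i \otimes w) = v_i \otimes S_m(w) + \sum_j v_j \otimes T_{ji}w.$$
We claim that for all $a \in A$ and $w \in V^{\otimes m}$,
\begin{equation}\label{eq:S}
D(a)w = S_m(aw) - aS_m(w).
\end{equation}
For $m = 0$, this is the assumption that $\epsilon \circ D = 0$. If it holds for $m$, then on column vectors with entries in $V^{\otimes m}$, the commutator of the diagonal operator $S_m$ with $\rho(a)$ is $D(\rho(a))$. Since $S_{m+1}$ is the sum of this diagonal operator and $T$, the claim for $m+1$ follows from~\eqref{eq:T}.
\end{construction}

\begin{proposition}\label{prop:negative}
A derivation $D$ of negative degree with $\epsilon \circ D = 0$ is zero.
\end{proposition}

\begin{proof}
If $w \in V^{\otimes m}$ has degree $< d_0i$, then so does $S_m(w)$. Hence $D(P^i)w = 0$ by~\eqref{eq:S} and~\eqref{eq:unstable}. Since $|D(P^i)| < |P^i|$, Lemma~\ref{lem:detect}~(1) shows that $D(P^i) = 0$. Finally, $D(\beta)$ has degree at most $0$, so it vanishes by the assumption on $\epsilon \circ D$.
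\end{proof}

\subsection{Derivations of positive degree}

If $r > 0$, then $\epsilon \circ D = 0$ automatically. We write $s(i,i') = (-1)^{d_id_{i'}} \in k$. This sign is $1$, unless $p$ is odd and $i = i' = -1$.

\begin{lemma}\label{lem:symmetry}
For all $i,j,i',j' \in I$ and $a \in A$,
\begin{equation}\label{eq:commute}
s(j,j')\,\rho_{j'i'}(\rho_{ji}(a)) = s(i,i')\,\rho_{ji}(\rho_{j'i'}(a)).
\end{equation}
Moreover, if $D$ is a derivation of degree $r > 0$, then every matrix $T$ as in Corollary~\ref{cor:derivation} satisfies
\begin{equation}\label{eq:closed}
s(j,j')\,\big(\delta_{ji}T_{j'i'} + \rho_{j'i'}(T_{ji})\big) = s(i,i')\,\big(\delta_{j'i'}T_{ji} + \rho_{ji}(T_{j'i'})\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Delta$ is cocommutative, the map
$$\sigma(v_i \otimes v_{i'} \otimes w) = s(i,i')\,v_{i'} \otimes v_i \otimes w$$
is an automorphism of the $A$-module $V^{\otimes(m+2)}$. Hence $\sigma S_{m+2}\sigma^{-1}$ also satisfies~\eqref{eq:S}, and its difference with $S_{m+2}$ is a map of degree $r > 0$ that commutes with $A$. This difference is zero by Lemma~\ref{lem:reduced}. So $\sigma$ commutes both with $a$ and with $S_{m+2}$. For $y = v_i \otimes v_{i'} \otimes w$, we have
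\begin{align*}
ay &= \textstyle \sum_{j,j'} v_j \otimes v_{j'} \otimes \rho_{j'i'}(\rho_{ji}(a))w, \\
S_{m+2}(y) &= \textstyle v_i \otimes v_{i'} \otimes S_m(w) + \sum_{j,j'} v_j \otimes v_{j'} \otimes \big(\delta_{ji}T_{j'i'} + \rho_{j'i'}(T_{ji})\big)w.
\end{align*}
We compare the coefficients of $v_{j'} \otimes v_j$ in $\sigma(ay) = a\sigma(y)$ and in $\sigma S_{m+2}(y) = S_{m+2}\sigma(y)$. The terms involving $S_m$ cancel, and we find that~\eqref{eq:commute} and~\eqref{eq:closed} hold after applying both sides to $w$. Since $m$ and $w \in V^{\otimes m}$ are arbitrary, they hold in $A$.
\end{proof}

For indices in $\Gamma$, equation~\eqref{eq:closed} says that $T$ behaves as a closed $1$-form. The first step of the next proof is the corresponding Poincar\'e lemma.

\begin{proposition}\label{prop:positive}
If $D$ is a derivation of degree $r > 0$, then $D = [u,-]$ for some $u \in A^r$.
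\end{proposition}

\begin{proof}
We choose $T$ as in Corollary~\ref{cor:derivation} and proceed in three steps.

First, we arrange that $T_{\alpha} = 0$ for all $\alpha \in \Gamma$. If $\alpha = (j,i)$ and $\gamma = (j',i')$ lie in $\Gamma$, then $s(j,j') = 1$ and $s(i,i') = (-1)^{|t_{\alpha}||t_{\gamma}|}$ in $k$. So Lemma~\ref{lem:symmetry} gives
$$\rho_{\gamma}\rho_{\alpha} = (-1)^{|t_{\alpha}||t_{\gamma}|}\rho_{\alpha}\rho_{\gamma}, \qquad \rho_{\gamma}(T_{\alpha}) = (-1)^{|t_{\alpha}||t_{\gamma}|}\rho_{\alpha}(T_{\gamma}).$$
By the first equation and Theorem~\ref{thm:milnor}~(1), the rule $t_{\alpha} * a = \rho_{\alpha}(a)$ defines a left action of $A_*$ on $A$, which lowers degrees. By~\eqref{eq:adjoint}, we have $\epsilon(f * a) = \pm\langle f,a \rangle$ for every monomial $f$, so the pairing $(f,a) \mapsto \epsilon(f * a)$ is perfect in each degree. The augmentation ideal $\mathfrak{m}$ of the free graded-commutative algebra $A_*$ is presented, as a left module, by the generators $t_{\alpha}$ and the relations
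$$t_{\gamma} \cdot t_{\alpha} = (-1)^{|t_{\alpha}||t_{\gamma}|}\,t_{\alpha} \cdot t_{\gamma}.$$
So by the second equation, there is an $A_*$-linear map $h \colon \mathfrak{m} \to A$ with $h(t_{\alpha}) = T_{\alpha}$, and it satisfies $|h(f)| = r - |f|$. Let $u \in A^r$ be the element such that $\epsilon(f * u) = \epsilon(h(f))$ for all $f \in \mathfrak{m}$. For all $f \in A_*$, we then have
$$\epsilon(f * \rho_{\alpha}(u)) = \epsilon(h(ft_{\alpha})) = \epsilon(f * T_{\alpha}),$$
and hence, $\rho_{\alpha}(u) = T_{\alpha}$. Now, the derivation $[u,-]$ satisfies~\eqref{eq:T} with the matrix $\rho(u) - u \cdot \id$. We subtract this derivation from $D$ and this matrix from $T$. Then $T_{\alpha} = 0$ for all $\alpha \in \Gamma$, and we must show that $D = 0$.

Second, we apply~\eqref{eq:closed} to the new matrix $T$ with $(j',i') = \gamma \in \Gamma$ and with $(j,i)$ arbitrary. It shows that $\rho_{\gamma}(T_{ji}) = 0$. So $T_{ji}$ pairs to zero with $\mathfrak{m}$, which means that it is a scalar. Hence, if $T_{ji} \neq 0$, then $d_j = d_i + r$, so that $j > i$, and since $(j,i) \notin \Gamma$, we also have $i \geq 1$. In particular, the $0$th column of $T$ is zero, and therefore,
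$$S_m(v_0^{\otimes m}) = 0$$
for all $m \geq 0$.

Third, suppose that $T_{ji} = c \neq 0$. Then $j > i \geq 1$ and $S_1(v_i) = cv_j$. By~\eqref{eq:unstable}, the operation $a = P^{p^j}$ annihilates both $v_i$ and $w = v_0^{\otimes p^i}$. So $D(a)w = 0$ by~\eqref{eq:S}. The cup product $V^{\otimes p^i} \to H^*(BC_p;k)$ is $A$-linear and takes $w$ to $v_i$, so also $D(a)v_i = 0$. But~\eqref{eq:S} gives
$$D(a)v_i = -aS_1(v_i) = -cv_{j+1},$$
which is a contradiction. Thus $T = 0$, and hence, $S_m = 0$ for all $m$. By~\eqref{eq:S}, every $D(a)$ acts as zero on every $V^{\otimes m}$, and therefore, $D = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derivations}]
Part~(1) follows from Proposition~\ref{prop:positive} and Lemma~\ref{lem:reduced}. Part~(2) follows from Theorem~\ref{thm:graded} applied to the automorphism $\id + sD$ over the ring $k[s]/(s^2)$.

For~(3), we note that $\kappa_j = \rho_{j+1,j}$, which is indeed a derivation, because $\rho$ is multiplicative and lower triangular. The map $\epsilon \circ D$ vanishes on decomposable elements, so it is zero, unless $-r$ is the degree of one of the generators $\beta$ and $P^{p^j}$. If $p$ is odd and $r = -1$, then $D(\beta)$ is a scalar and $0 = D(\beta^2) = 2D(\beta)\beta$, so $\epsilon \circ D = 0$ in this case, too. If $r = -|P^{p^j}|$, then, since $\kappa_j(P^{p^j}) = 1$, we can subtract a multiple of $\kappa_j$ from $D$ to arrange that $\epsilon \circ D = 0$. In all cases, the claim now follows from Proposition~\ref{prop:negative}.
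\end{proof}

\section{Ungraded automorphisms}

In this section, $C$ is either $A$ or $\widehat{A}$, and $\phi$ is an automorphism of $C$ as in Theorem~\ref{thm:ungraded}. We let $\Fil^d \subset C$ be the ideal of elements whose components of degree $< d$ vanish, and we set $F^d = \phi^{-1}(\Fil^d)$. The ring $C$ is local with maximal ideal $\Fil^1$. For $C = A$, this holds because the $A_n$ are finite dimensional. It follows that $\epsilon \circ \phi = \epsilon$.

\subsection{The degree filtration}

The main point is to show that $\phi$ cannot lower degrees.

\begin{lemma}\label{lem:homogeneous}
The ideal $F^d$ contains the homogeneous components of its elements.
\end{lemma}

\begin{proof}
Let $N$ be a power of $p$, and let
$$K = k[t]/(t^N-1) = k[s]/(s^N), \qquad s = t - 1.$$
Let $\theta$ be the automorphism of $K \otimes_k C$ that multiplies the component of degree $e$ by $t^e$, and let $\alpha = \phi\theta\phi^{-1}$. The automorphism $\alpha$ is the identity modulo $s$, and it preserves the augmentation. For homogeneous $a \in A$, we write
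$$\textstyle \alpha(a) = \sum_{0 \leq j < N}\sum_{r \in \mathbb{Z}} s^j\alpha_{j,r}(a),$$
where $\alpha_{j,r} \colon A \to A$ is linear of degree $r$. Then $\alpha_{0,0} = \id$, $\alpha_{0,r} = 0$ for $r \neq 0$, and
$$\textstyle \alpha_{j,r}(ab) = \sum_{j'+j''=j}\sum_{r'+r''=r}\alpha_{j',r'}(a)\,\alpha_{j'',r''}(b).$$
We claim that $\alpha_{j,r} = 0$ for all $r < 0$. If not, we choose a counterexample with $j$ minimal. In each summand above, one of $r'$ and $r''$ is negative, so the summand vanishes, unless the corresponding index $j'$ or $j''$ is equal to $j$. Hence $\alpha_{j,r}$ is a derivation of negative degree. Since $\epsilon \circ \alpha_{j,r} = 0$, it is zero by Proposition~\ref{prop:negative}. This proves the claim.

It follows, using continuity if $C = \widehat{A}$, that $\alpha(\Fil^d) \subset K \otimes_k \Fil^d$, or equivalently, that $\theta(F^d) \subset K \otimes_k F^d$. Let $a = \sum_e a_e \in F^d$, and fix a degree $e_0$. Taking the coefficient of $t^{e_0}$ in $\theta(a)$, we find that the sum of the $a_e$ with $e \equiv e_0$ modulo $N$ lies in $F^d$. If $C = A$, then this sum is equal to $a_{e_0}$ for $N$ large. If $C = \widehat{A}$, then it converges to $a_{e_0}$ as $N$ grows, and $F^d$ is closed. In both cases, $a_{e_0} \in F^d$.
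\end{proof}

\begin{proposition}\label{prop:filtered}
For all $d \geq 0$, we have $F^d = \Fil^d$.
\end{proposition}

\begin{proof}
Each $F^d$ contains $\Fil^e$ for some $e$. Indeed, it is homogeneous of finite codimension, if $C = A$, and it is open, if $C = \widehat{A}$. So by Lemma~\ref{lem:homogeneous},
$$\textstyle \bigoplus_d F^d/F^{d+1} = \bigoplus_{d,e}\,(F^d \cap A^e)/(F^{d+1} \cap A^e)$$
is a bigraded algebra. The automorphism $\phi$ identifies this algebra with $A$, in such a way that $d$ corresponds to the degree. We obtain a bigrading $A = \bigoplus_{d,e \geq 0}A^{d,e}$ of the algebra $A$, and we call $e$ the weight. Since $F^0 = C$ and $\bigcap_dF^d = 0$,
\begin{equation}\label{eq:dimension}
\textstyle \sum_d \dim A^{d,e} = \dim A^e.
\end{equation}
We claim that weight and degree agree.

The elements $P^1$ and $\beta$ span their respective degrees, so they have weights, say, $b$ and $c$. By Theorem~\ref{thm:graded} for the ring $k[t^{\pm1}]$, the graded automorphism that multiplies $A^{d,e}$ by $t^e$ is a rescaling. So $P^i$ has weight $ib$. We now use~\eqref{eq:dimension} repeatedly. Since $A^0 = k$, the weights $b$ and $c$ are positive. If $p = 2$, then all weights are multiples of $b$, and $A^1 \neq 0$, so $b = 1$. If $p$ is odd, then $A^2 = 0$, whereas $P^2$ has weight $2b$, so $b \geq 2$. As $A^1 \neq 0$, this forces $c = 1$. Since $\beta^2 = 0$, the smallest weight greater than $1$ that occurs is then $b$, and hence, $b = 2p-2$. This proves the claim.

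So the filtration of $A^e$ by the subspaces $F^d \cap A^e$ jumps only at $d = e$, which is the statement of the proposition.
\end{proof}

\subsection{Conjugation by units}

\begin{proof}[Proof of Theorem~\ref{thm:ungraded}]
By Proposition~\ref{prop:filtered}, an automorphism of $A$ extends to an automorphism of the topological algebra $\widehat{A}$, so we may assume that $C = \widehat{A}$. By the same proposition, $\phi$ induces an automorphism of the associated graded algebra $A$, and this is a rescaling $\psi$ by Theorem~\ref{thm:graded}.

Let us say that an automorphism $\alpha$ of $\widehat{A}$ has level $r \geq 1$, if
$$(\alpha - \id)(\Fil^d) \subset \Fil^{d+r}$$
for all $d$. So $\alpha_1 = \phi\psi^{-1}$ has level $1$. If $\alpha_r$ has level $r$, then its homogeneous component of degree $r$ is a derivation of $A$, which by Proposition~\ref{prop:positive} is equal to $[u_r,-]$ for some $u_r \in A^r$. Conjugation $c_r$ by $1 + u_r$ has level $r$ and the same component of degree $r$, so $\alpha_{r+1} = c_r^{-1}\alpha_r$ has level $r+1$. The product
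$$u = (1+u_1)(1+u_2)(1+u_3)\cdots$$
converges in $\widehat{A}$, and $\alpha_1 = c_1 \cdots c_r\,\alpha_{r+1}$ for all $r$, so $\alpha_1$ is conjugation by $u$.

This proves existence. The rescaling $\psi$ is unique, because conjugation by $u$ induces the identity on the associated graded algebra, and $u$ is then unique, because the center of $\widehat{A}$ is $k$ by Lemma~\ref{lem:reduced}.
\end{proof}

\begin{warning}
The unit $u$ need not belong to $A$, even if $\phi$ is an automorphism of $A$. Let $Q_n$ be the Milnor primitives, and let
$$\textstyle u = \prod_{n \geq 0}(1 + Q_{2n}Q_{2n+1}) \in \widehat{A}.$$
The factors commute with each other and with $\beta$, and $Q_n$ commutes with $P^i$ for $i < p^n$. So every element of $A$ commutes with all but finitely many factors, and conjugation by $u$ is an automorphism of $A$. Since $u \notin A$, the uniqueness in Theorem~\ref{thm:ungraded} shows that this automorphism is not inner.
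\end{warning}

\end{document}
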